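\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\join}{\mathop{\ast}}

\begin{document}

\title[Set systems and the Lefschetz problem for toric maps]{Set systems and the Lefschetz problem\\ for proper toric maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of removing projectivity from the relative Hard Lefschetz theorem for toric maps, using Stanley's local face modules. To a set system we attach a complex whose presence in a triangulated simplex produces a quotient of the local face module, with Hilbert function governed by the set system. We determine exactly when this complex occurs in a geometric triangulation. It follows that a Lefschetz theorem for non-projective toric maps would contain Katona's intersecting shadow theorem. We then show that the topological analogue of Katona's theorem is false. As a result, there are vertex-induced triangulations for which, over every field and for every special system of parameters, all linear forms together map some subspace below the middle degree into a subspace that is smaller by an arbitrarily large factor. Subspaces that shrink can also occur in a positive proportion of all degrees. We do not decide whether local $h$-vectors are unimodal.
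\end{abstract}

\maketitle

\section{Introduction}

A triangulation $\Gamma$ of a simplex with $d$ vertices by straight rational simplices defines a fan supported on the positive orthant, hence a proper birational toric map $f\colon X\to\mathbf{A}^d$. The decomposition theorem of \cite{BBD} splits the direct image of the intersection complex of $X$ into simple pieces. The multiplicities of the pieces supported at the origin are the entries $\ell_0,\ldots,\ell_d$ of Stanley's local $h$-vector \cite{Sta}. For an arbitrary toric fibration, de Cataldo, Migliorini and Musta\c{t}\u{a} \cite{dCMM} computed all the multiplicities from the fans (see also \cite{KS} and \cite{Kar}). The multiplicities are always symmetric. They are unimodal when the map is projective, by relative Hard Lefschetz \cite[Theorem~5.1]{dCMM}.

This paper concerns the role of projectivity in the last statement. When the target is a point and the source is simplicial, projectivity is not needed. Indeed, the $g$-theorem holds for all simplicial spheres \cite{Adi,PP}, for a topological reason that can be expressed through the van Kampen obstruction \cite{AH}. One would like a relative version of this theorem.

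The natural object for this purpose is Stanley's \emph{local face module} $L$. It is a graded ideal, with $\dim L^j=\ell_j$, in the quotient $A$ of the face ring of $\Gamma$ by a special system of parameters. It is defined for all \emph{vertex-induced} triangulations, which form a topological enlargement of the class of geometric ones. Athanasiadis asked whether $(\ell_j)$ is unimodal in this class \cite[Question~3.5]{Ath}. Larson and Stapledon \cite{LS} proved that $\ell_1\le\ell_2$ for $d\ge 3$, showed that Lefschetz elements need not exist in positive characteristic, and conjectured that they exist for generic parameters in characteristic zero.

To prove $\ell_j\le\ell_{j+1}$, one needs much less than a Lefschetz element. Call a subspace $U\subseteq L^j$ \emph{shrunk} if
\[
\dim(A^1\cdot U)<\dim U,
\]
where $A^1\cdot U$ is spanned by the products of elements of $U$ with arbitrary linear forms. It would be enough to know that $L^j$ has no shrunk subspace for $j<d/2$. This condition is the linear analogue of Hall's marriage condition, familiar from the theory of noncommutative rank \cite{FR}. We show that it depends on a question of extremal set theory, whose answer for straight simplices differs from its answer for topological ones.

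Our first result transfers set systems into local face modules. Let $K$ be a simplicial complex on $[t]=\{1,\ldots,t\}$. Let $\varphi_j(K)$ be the number of its faces with $j$ elements, and let $e$ be the largest size of a face. Given an integer $\kappa\ge1$, we call $d$ \emph{admissible} if
\begin{equation}\label{eq_adm}
d\equiv\kappa\pmod 2\qquad\text{and}\qquad d\ge\max\{3t+1,\ 2t+2e+2,\ 2t+\kappa+2\}.
\end{equation}
For admissible $d$ and $M\ge1$ we define an explicit complex $P=P(K,\kappa,d,M)$, each vertex of which is assigned to a face of the simplex with $d$ vertices.

\begin{thmA}
If a vertex-induced triangulation contains $P$, then for every field and every special system of parameters, its local face module has a graded quotient $Q$ with
\[
\dim Q^{(d-\kappa)/2+j}=\varphi_j(K)\,M^{(d-\kappa)/2}+O\big(M^{(d-\kappa)/2-1}\big)\qquad\text{for all } j\ge 0.
\]
The Hilbert function of $Q$ depends only on $K$, $\kappa$, $d$ and $M$.
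\end{thmA}

By duality, an inequality $\varphi_j(K)>\varphi_{j-1}(K)$ with $j>\kappa/2$ gives a shrunk subspace below the middle degree, once $M$ is large. We therefore need to know which pairs $(K,\kappa)$ occur. In the geometric case, which is the case of toric maps, we have a complete answer.

\begin{thmB}
The complex $P$ is contained in a geometric triangulation if and only if $|S\cup S'|\le\kappa$ for all faces $S$ and $S'$ of $K$.
\end{thmB}

Katona's intersecting shadow theorem \cite{Kat} says that a family of pairwise intersecting $j$-sets has at least as many $(j-1)$-subsets as members. This is exactly the inequality that the geometric case requires.

\begin{corC}
If $P$ is contained in a geometric triangulation, then $\varphi_j(K)\le\varphi_{j-1}(K)$ for $j>\kappa/2$. Conversely, the absence of shrunk subspaces below the middle degree, for all geometric triangulations, would imply Katona's theorem.
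\end{corC}

In the topological case a weaker condition on $K$ suffices. The \emph{octahedralization} $OK$ has two vertices $i^+$ and $i^-$ for each vertex $i$ of $K$, and its faces are obtained by attaching signs to the elements of the faces of $K$. Embeddings of such complexes were studied in \cite{ADOS}, in connection with right-angled Artin groups.

\begin{thmD}
If $OK$ has a piecewise linear embedding in $S^{\kappa-1}$, then $P$ is contained in a vertex-induced triangulation.
\end{thmD}

The condition in Theorem~B implies the one in Theorem~D: send $i^{\pm}$ to $\pm v_i$, for generic vectors $v_i\in\R^\kappa$. One may thus ask whether Katona's inequality survives under the topological hypothesis. It does not, even up to a constant.

\begin{thmE}
For every $C>0$, there are a complex $K$ and an even integer $\kappa$ such that $OK$ has a piecewise linear embedding in $S^{\kappa-1}$ and
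\[
\varphi_{\kappa/2+1}(K)>C\,\varphi_{\kappa/2}(K).
\]
\end{thmE}

Combining Theorems~A and D with the complexes constructed for Theorem~E, we obtain our main result.

\begin{thmF}
Let $C>0$. For every sufficiently large $d$, and for each of the two properties below, there is a vertex-induced triangulation of the simplex with $d$ vertices that has this property over every field and for every special system of parameters.
\begin{enumerate}
\item[i)] There is a subspace $U\subseteq L^{\lceil d/2\rceil-1}$ with $\dim U>C\cdot\dim(A^1\cdot U)$.
\item[ii)] For every $j$ with $(\frac12-10^{-5})\,d\le j<\frac d2$, the space $L^j$ has a shrunk subspace.
\end{enumerate}
\end{thmF}

In particular, \cite[Conjecture~1.8]{LS} is false. The point of Theorem~F is that the natural weakenings of that conjecture are false too. One cannot repair it by changing the field or the parameters, by using a matrix of linear forms in place of a single one, by allowing the loss of a constant factor, or by leaving out $o(d)$ degrees around the middle. The constant $10^{-5}$ has not been optimized.

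We should say plainly what is not proved here. We do not settle the numerical question, either for toric maps or for vertex-induced triangulations: the rest of $L$ may compensate for the subspaces that we construct. Nor do we give a toric map for which the Lefschetz property fails, since Corollary~C shows that our examples are not geometric. What the results establish is that, unlike in the absolute case, a Lefschetz theorem for the local face modules of non-projective toric maps cannot follow from the topology of the triangulation alone.

\bigskip

Section~\ref{sec_basic} recalls local face modules and the facts from piecewise linear topology that we use. In Section~\ref{sec_model} we define $P$ and prove Theorem~A (see Theorem~\ref{tm_quotient}). Section~\ref{sec_geom} treats geometric triangulations and contains Theorem~B and Corollary~C (see Theorem~\ref{tm_geom} and Corollary~\ref{cor_katona}). Theorem~D is proved in Section~\ref{sec_top} (see Theorem~\ref{tm_top}) and Theorem~E in Section~\ref{sec_oct} (see Theorem~\ref{tm_oct}). We deduce Theorem~F in Section~\ref{sec_fail}.

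\section{Basic facts on triangulated simplices}\label{sec_basic}

In this section we fix notation and state the known results on which we rely. All simplicial complexes are finite and contain the empty face. We identify a face with its set of vertices, and we do not distinguish a complex from its underlying polyhedron. We refer to \cite{Sta} and \cite{LS} for local face modules and to \cite{RS} for piecewise linear (PL) topology.

\subsection*{Triangulations and carriers}
Let $V$ be a set with $d$ elements. A \emph{triangulation} of the simplex $2^V$ is a complex $\Gamma$ with an order-preserving map $\sigma\colon\Gamma\to2^V$ such that, for each $W\subseteq V$, the subcomplex $\Gamma_W=\sigma^{-1}(2^W)$ is a ball of dimension $|W|-1$ whose set of interior faces is $\sigma^{-1}(W)$. We call $\sigma(F)$ the \emph{carrier} of $F$, and we say that $F$ is \emph{interior} if $\sigma(F)=V$.

The triangulation is \emph{vertex-induced} if the carrier of each face is the union of the carriers of its vertices. It is \emph{geometric} if it comes from a subdivision of the standard simplex in $\R^V$ into straight simplices. Every geometric triangulation is vertex-induced.

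\subsection*{Local face modules}
Let $\Gamma$ be vertex-induced, let $\kk$ be a field, and let $\kk[\Gamma]$ be the face ring, with one variable $x_v$ for each vertex. A linear system of parameters
\[
\theta_i=\sum_v a_{iv}x_v\qquad(i\in V)
\]
is \emph{special} if $a_{iv}=0$ whenever $i\notin\sigma(v)$. In other words, the column $a_v=(a_{iv})_i$ lies in the coordinate subspace $\kk^{\sigma(v)}$ of $\kk^V$. Such systems exist when $\kk$ is infinite. We put $A=\kk[\Gamma]/(\theta_i\mid i\in V)$. The \emph{local face module} $L$ is the ideal of $A$ generated by the monomials of the interior faces.

Stanley showed that $\dim L^j=\ell_j$ and that there are perfect pairings
\[
B\colon L^j\times L^{d-j}\to\kk\qquad\text{with}\qquad B(xu,u')=B(u,xu')\quad\text{for all }x\in A;
\]
see \cite[Theorem~4.6 and Corollary~4.19]{Sta} and \cite[Section~2.2]{LS}. The pairing converts quotients into submodules.

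\begin{lm}\label{lm_dual}
If $Q$ is a graded quotient of the $A$-module $L$, then for every $k$ there is a subspace $U\subseteq L^{d-k}$ with
\[
\dim U=\dim Q^k\qquad\text{and}\qquad\dim(A^1\cdot U)\le\dim Q^{k-1}.
\]
\end{lm}

\begin{proof}
Let $N$ be the orthogonal complement, with respect to $B$, of the kernel of $L\to Q$. It is a graded submodule, and $N^{d-i}$ is dual to $Q^i$ for each $i$. Take $U=N^{d-k}$, so that $A^1\cdot U\subseteq N^{d-k+1}$.
\end{proof}

\subsection*{Tools from PL topology}
A join of PL embeddings is a PL embedding. A join of PL spheres is a PL sphere. The join of a PL sphere $\Sigma$ with a PL ball $D$ of positive dimension is a PL ball with boundary $\Sigma*\partial D$. A PL homeomorphism between the boundaries of two PL balls extends to the balls. Deleting a vertex from a PL sphere leaves a PL ball whose boundary is the link of that vertex. We use these standard facts freely, together with the following three theorems.

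\begin{tm}[Bing {\cite[Section~I.2]{Bin}}]\label{tm_bing}
Every finite complex of straight simplices in $\R^n$ is a subcomplex of a triangulation of $\R^n$ by straight simplices.
\end{tm}

\begin{tm}[Gugenheim \cite{Gug}]\label{tm_unknot}
If $q\ge2n+2$, then any two PL embeddings of a compact $n$-dimensional polyhedron in $S^q$ differ by a PL homeomorphism of $S^q$.
\end{tm}

\begin{tm}[Adiprasito--Pat\'akov\'a \cite{AP}]\label{tm_fary}
If a finite simplicial complex has a PL embedding in $S^q$, then it is isomorphic to a subcomplex of a PL triangulation of $S^q$.
\end{tm}

\subsection*{Polyhedral joins}
Let $K$ be a complex on $[t]$, and for each $i$ let $H_i^0$ be a subcomplex of a complex $H_i$. The \emph{polyhedral join} (see \cite{Ayz}) is
\[
(H_i,H_i^0)^{*K}=\bigcup_{S\in K}\Big(\join_{i\in S}H_i\Big)*\Big(\join_{i\notin S}H^0_i\Big).
\]
For example, $(\mathrm{point},\emptyset)^{*K}=K$ and $(S^0,\emptyset)^{*K}=OK$. When $H_i$ is a graph, $H_i^0$ will always denote its set of vertices.

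The next lemma will be used twice: once for graphs that can be drawn on two pages of a book, and once for graphs that can be drawn on a single page.

\begin{lm}\label{lm_pages}
For $1\le i\le t$, let $E_i$ be a finite set and $C_i$ a PL circle. Suppose that the graph $H_i$ has a PL embedding in $E_i*C_i$ that maps $H_i^0$ into $C_i$. Then $(H_i,H_i^0)^{*K}$ has a PL embedding in
\[
(E_i,\emptyset)^{*K}*S^{2t-1}.
\]
\end{lm}

\begin{proof}
The join of the given embeddings is a PL embedding of $H_1*\cdots*H_t$ in
\[
(E_1*\cdots*E_t)*(C_1*\cdots*C_t),
\]
and the second factor is a PL sphere of dimension $2t-1$. The term of the polyhedral join indexed by $S$ is mapped into $(\join_{i\in S}E_i)*S^{2t-1}$.
\end{proof}

\section{Quotients of local face modules attached to set systems}\label{sec_model}

Our goal in this section is to prove Theorem~A. In this section and the next two, we fix a complex $K$ on $[t]$, with $t\ge1$, and integers $\kappa,M\ge1$. We also fix $d$ satisfying (\ref{eq_adm}) and put
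\[
b=\frac{d-\kappa}{2}-t\ge1,\qquad\text{so that}\qquad d=\kappa+2t+2b.
\]

\subsection*{The complex $P$}
Choose disjoint three-element subsets $W_1,\ldots,W_t$ of $V$. They do not cover $V$, since $d>3t$. For $1\le i\le t$, let $G_i$ be a disjoint union of $M$ complete graphs on four vertices. For $1\le i\le b$, let $Z_i$ be a discrete set consisting of $M$ groups of $d+1$ points. We refer to each of these four-element sets and to each of these groups as a \emph{cluster}. We define
\[
Y=(G_i,G_i^0)^{*K},\qquad Z=Z_1*\cdots*Z_b,\qquad P=Z*Y.
\]
A triangulation $\Gamma$ of $2^V$ \emph{contains} $P$ if $P$ is a subcomplex of $\Gamma$, the vertices of $G_i$ have carrier $W_i$, and the vertices of $Z$ have carrier $V$.

Placing independent copies of a subdivided triangle on disjoint faces is the idea behind the examples in \cite{LS}. Here the set system $K$ selects a part of their join, and the factor $Z$ moves that part to the middle degree.

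\subsection*{The quotient module}
The following is a precise form of Theorem~A.

\begin{tm}\label{tm_quotient}
Let $\Gamma$ be a vertex-induced triangulation that contains $P$. For every field and every special system of parameters, $L$ has a graded quotient $Q$ with Hilbert series
\begin{equation}\label{eq_hilb}
\big((1+Mx)^b-1\big)\sum_{S\in K}(Mx^2)^{|S|}(1+Mx)^{t-|S|}.
\end{equation}
In particular, $\dim Q^{b+t+j}$ is a polynomial in $M$ of degree at most $b+t$, in which the coefficient of $M^{b+t}$ is $\varphi_j(K)$.
\end{tm}

\begin{proof}
Introduce a variable $y_\gamma$ for each cluster $\gamma$. Call a monomial in these variables \emph{allowed} if the following conditions hold:
\begin{enumerate}
\item[a)] It involves at most one cluster of each $G_i$, with exponent at most $2$.
\item[b)] It involves at most one cluster of each $Z_i$, with exponent at most $1$.
\item[c)] The indices $i$ for which a cluster of $G_i$ has exponent $2$ form a face of $K$.
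\end{enumerate}
Every divisor of an allowed monomial is allowed. Hence the allowed monomials form a basis of a quotient $R$ of the polynomial ring in the $y_\gamma$.

For every cluster $\gamma$, the columns $a_v$ with $v\in\gamma$ are linearly dependent. Indeed, they are either four vectors in the three-dimensional space $\kk^{W_i}$, or $d+1$ vectors in $\kk^V$. Choose a nontrivial relation
\[
\sum_{v\in\gamma}c_va_v=0.
\]
Consider the homomorphism from the polynomial ring in the $x_v$ to $R$ that sends $x_v$ to $c_vy_\gamma$ if $v$ lies in the cluster $\gamma$, and to $0$ if $v$ is not a vertex of $P$. It is surjective, and it kills every $\theta_i$.

If a squarefree monomial $\prod_{v\in F}x_v$ has nonzero image, then $F$ consists of vertices of $P$ and $\prod_\gamma y_\gamma^{|F\cap\gamma|}$ is allowed. Since any two vertices in a cluster of $G_i$ are adjacent, $F$ is then a face of $P$, hence of $\Gamma$. We thus obtain a surjective homomorphism of graded rings $A\to R$.

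Let $Q\subseteq R$ be the ideal generated by the variables of the clusters of $Z$. We claim that $Q$ is the image of $L$. The vertices of $Z$ are interior, so the image of $L$ contains $Q$. On the other hand, $\Gamma$ is vertex-induced and the $W_i$ do not cover $V$. Therefore every interior face has a vertex outside $Y$, and its monomial is mapped into $Q$. This proves the claim.

Counting the allowed monomials in $Q$ gives (\ref{eq_hilb}). The coefficient of $M^{b+t}$ in this expression is $x^{b+t}\sum_{S\in K}x^{|S|}$, which gives the last assertion.
\end{proof}

\subsection*{A boundary for $P$}
In both of the next two sections we use the same triangulation of the boundary of the simplex. Draw $G_i$ with straight edges in the interior of the triangle $2^{W_i}$, and complete the drawing to a geometric triangulation $T_i$ of that triangle. The join of $T_1,\ldots,T_t$ and of the simplex on $V\smallsetminus\bigcup_iW_i$ is a geometric triangulation of $2^V$. We denote its boundary by $\Lambda$. This is a PL sphere of dimension $d-2$. Since the $W_i$ do not cover $V$, we have
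\[
Y\subseteq T_1*\cdots*T_t\subseteq\Lambda.
\]

\section{Realization of set systems: the geometric case}\label{sec_geom}

In this section we determine when $P$ occurs in the fan of a toric map. We regard the vertices of a geometric triangulation as vectors in the positive orthant of $\R^V$.

\begin{tm}\label{tm_geom}
There is a geometric triangulation of $2^V$ that contains $P$ if and only if $|S\cup S'|\le\kappa$ for all $S,S'\in K$.
\end{tm}

We first prove a lemma, which is the place where straightness is used.

\begin{lm}\label{lm_cover}
Suppose that a complete graph on four vertices is embedded with straight edges in the triangle $2^W$, where $|W|=3$. Then every $y\in\R^W$ can be written as $p-q$, where $p$ lies in the cone over an edge and $q$ lies on the ray through a vertex not on that edge.
\end{lm}

\begin{proof}
No three of the four vertices are collinear, and they are not in convex position, since the edges neither overlap nor cross. Hence one vertex lies inside the triangle spanned by the others. After rescaling, the four rays are generated by a basis $v_1,v_2,v_3$ and by $v_0=v_1+v_2+v_3$. Write $y=y_1v_1+y_2v_2+y_3v_3$, where we may assume $y_1\ge y_2\ge y_3$. If $y_3\le0$, then
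\[
y=\big((y_1-y_3)v_1+(y_2-y_3)v_2\big)-(-y_3)v_0.
\]
If $y_3>0$, then
\[
y=\big(y_2v_0+(y_1-y_2)v_1\big)-(y_2-y_3)v_3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm_geom}]
Suppose first that a geometric triangulation contains $P$ and that $S,S'\in K$ satisfy $u:=|S\cup S'|>\kappa$. We will find two disjoint faces of $P$ whose cones share a nonzero vector. The argument combines the lemma with the usual proof of the van Kampen--Flores theorem for joins of triples of points (see \cite[Chapter~5]{Mat}).

Choose three vertices in each $Z_i$, and three vertices in each $G_i$ with $i\notin S\cup S'$. This gives $n=b+t-u$ triples. To a triple we attach the hexagon with vertices $(v,+)$ and $(v,-)$, for $v$ in the triple, and with an edge between $(v,+)$ and $(w,-)$ whenever $v\ne w$. Exchanging the signs is the antipodal map of this hexagon. The join of the $n$ hexagons is therefore $S^{2n-1}$ with its antipodal map.

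Sending $(v,\pm)$ to $\pm v$ and extending linearly on simplices, we obtain an odd map
\[
S^{2n-1}\longrightarrow\R^V\Big/\bigoplus_{i\in S\cup S'}\R^{W_i}\simeq\R^{d-3u}.
\]
We have $2n-1=d-\kappa-2u-1\ge d-3u$, so this map has a zero by the Borsuk--Ulam theorem. Thus there are disjoint sets $F$ and $F'$, each containing at most one vertex from each triple, and nonnegative numbers $\lambda_v$, not all zero, such that
\[
\sum_{v\in F}\lambda_vv-\sum_{v\in F'}\lambda_vv+\sum_{i\in S\cup S'}y_i=0\qquad\text{for some }y_i\in\R^{W_i}.
\]
For each $i\in S\cup S'$, choose a cluster of $G_i$. Apply Lemma~\ref{lm_cover} to $y_i$ if $i\in S$, and to $-y_i$ otherwise. We get $y_i=p_i-q_i$, where $p_i$ and $q_i$ lie in the cones over disjoint faces $F_i$ and $F_i'$ of $G_i$. Here $F_i$ is an edge only if $i\in S$, and $F'_i$ is an edge only if $i\in S'$. It follows that $F\cup\bigcup_iF_i$ and $F'\cup\bigcup_iF_i'$ are disjoint faces of $P$. Their cones both contain
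\[
\sum_{v\in F}\lambda_vv+\sum_ip_i=\sum_{v\in F'}\lambda_vv+\sum_iq_i.
\]
This vector is nonzero, because all the summands lie in the positive orthant and some $\lambda_v$ is positive. This is a contradiction.

Conversely, suppose that $|S\cup S'|\le\kappa$ for all $S,S'\in K$. Realize $Y$ inside $\Lambda$, and place the vertices of $Z$ at generic points in the interior of the simplex. If $F$ and $F'$ are faces of $Y$ that have edges in the factors indexed by $S$ and $S'$, respectively, then
\[
\dim\operatorname{span}(F\cup F')\le3|S\cup S'|+2\big(t-|S\cup S'|\big)\le 2t+\kappa=d-2b.
\]
If $E$ and $E'$ are faces of $Z$, then $|E\cup E'|\le2b$. By genericity, the vectors in $E\cup E'$ are linearly independent modulo $\operatorname{span}(F\cup F')$.

This shows, first, that $E\cup F$ spans a simplex. Second, if a point lies in the simplices spanned by $E\cup F$ and by $E'\cup F'$, then its two expressions have the same coefficient at every vertex of $Z$. They then have the same coefficients at the vertices of $Y$ as well, since $\Lambda$ is a geometric complex. Hence $P$ is embedded with straight simplices.

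The simplex spanned by $E\cup F$ meets the boundary of $2^V$ exactly in $F$. Therefore $\Lambda\cup P$ is a complex of straight simplices in the affine span of $2^V$. By Theorem~\ref{tm_bing}, it extends to a triangulation of this affine space. The simplices that lie in $2^V$ form the required triangulation.
\end{proof}

\begin{cor}\label{cor_katona}
The following hold.
\begin{enumerate}
\item[i)] If $P$ is contained in a geometric triangulation, then $\varphi_j(K)\le\varphi_{j-1}(K)$ for all $j>\kappa/2$.
\item[ii)] A counterexample to Katona's theorem would give a geometric triangulation, with $d$ odd, such that $L^{(d-1)/2}$ has a shrunk subspace for every field and every special system of parameters.
\end{enumerate}
\end{cor}

\begin{proof}
In the situation of i), Theorem~\ref{tm_geom} shows that any two faces of $K$ with $j$ elements intersect. The inequality is then Katona's theorem.

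For ii), let $K$ be generated by a family of pairwise intersecting $j$-sets and put $\kappa=2j-1$. By Theorem~\ref{tm_geom}, for every admissible $d$ and every $M$ there is a geometric triangulation that contains $P$. Note that $b+t+j=(d+1)/2$. If $\varphi_j(K)>\varphi_{j-1}(K)$, then Theorem~\ref{tm_quotient} gives $\dim Q^{(d+1)/2}>\dim Q^{(d-1)/2}$ for large $M$. We conclude by Lemma~\ref{lm_dual}.
\end{proof}

\section{Realization of set systems: the topological case}\label{sec_top}

We now allow the interior simplices to bend, while keeping the boundary $\Lambda$ unchanged.

\begin{tm}\label{tm_top}
If $OK$ has a PL embedding in $S^{\kappa-1}$, then there is a vertex-induced triangulation $\Gamma$ of $2^V$ that contains $P$. Moreover, $\Gamma$ is a PL ball with boundary $\Lambda$.
\end{tm}

\begin{proof}
We first embed $Y$ and $Z$ in spheres whose join has dimension $d-1$. View $S^0*C_i$ as two copies of a convex $4M$-gon, glued along their boundary $C_i$. Place the vertices of $G_i$ at the corners, so that each cluster occupies four consecutive corners $1,2,3,4$. Draw the edges $12$, $23$, $34$, $14$ and $13$ of each cluster in the first polygon, and the edge $24$ in the second. This is an embedding of $G_i$. By Lemma~\ref{lm_pages}, the complex $Y$ embeds in $OK*S^{2t-1}$. The hypothesis therefore gives a PL embedding
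\[
\iota\colon Y\hookrightarrow\Sigma_1=S^{\kappa+2t-1}.
\]
Since each $Z_i$ embeds in a circle, we may also regard $Z$ as a subpolyhedron of $\Sigma_2=S^{2b-1}$. We obtain an embedding of $P$ in $\Sigma_1*\Sigma_2=S^{d-1}$, with image $\iota(Y)*Z$.

Next we make room for the boundary. As $\dim Z=b-1<2b-1$, there is a PL ball $D\subseteq\Sigma_2$ of dimension $2b-1$ that is disjoint from $Z$. The join $D'=\Sigma_1*D$ is a PL ball of dimension $d-1$, and
\begin{equation}\label{eq_meet}
D'\cap\big(\iota(Y)*Z\big)=\iota(Y)\subseteq\Sigma_1\subseteq\partial D'.
\end{equation}
Choose a PL homeomorphism $g\colon\Lambda\to\partial D'$. Then $g|_Y$ and $\iota$ are two PL embeddings of $Y$ in a sphere of dimension $d-2$. We have $\dim Y=t+e-1$, so (\ref{eq_adm}) gives $d-2\ge2\dim Y+2$. By Theorem~\ref{tm_unknot}, we may change $g$ so that $g|_Y=\iota$.

Let $o$ be a new vertex, and extend $g$ to a PL homeomorphism $o*\Lambda\to D'$. By (\ref{eq_meet}), this map and the embedding of $P$ glue to a PL embedding in $S^{d-1}$ of the simplicial complex
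\[
(o*\Lambda)\cup_YP.
\]
By Theorem~\ref{tm_fary}, this complex is a subcomplex of a PL sphere $T$ of dimension $d-1$. The link of $o$ in $T$ is a $(d-2)$-sphere containing the $(d-2)$-sphere $\Lambda$, hence it equals $\Lambda$. Deleting $o$ from $T$, we obtain a PL ball $\Gamma'$ with boundary $\Lambda$. It has $P$ as a subcomplex, and the vertices of $Z$ lie in its interior.

It remains to arrange that the triangulation is vertex-induced. Call a face of $\Gamma'$ \emph{bad} if it does not belong to $\Lambda$, although all its vertices do. A face of $P$ with all its vertices in $\Lambda$ is a face of $Y$, so no face of $P$ is bad. A stellar subdivision at a bad face therefore leaves both $P$ and $\Lambda$ intact. It removes that face and creates no new bad face, since every new face contains the new interior vertex. After finitely many such subdivisions we reach a PL ball $\Gamma$ with no bad faces.

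Give the faces of $\Lambda$ their geometric carriers, and give all other faces of $\Gamma$ the carrier $V$. This makes $\Gamma$ a triangulation of $2^V$ that contains $P$. It is vertex-induced, because $\Lambda$ is geometric and each face outside $\Lambda$ has a vertex with carrier $V$.
\end{proof}

\section{Octahedralizations in spheres of small dimension}\label{sec_oct}

In this section we construct the set systems to which Theorem~\ref{tm_top} will be applied. The construction rests on a simple observation: the octahedralization of a matching is a disjoint union of four-cycles, and any number of disjoint four-cycles can be drawn on one page.

Let $\Delta$ be a PL sphere of dimension $2h-1$, with vertex set $[r]$, and let $m\ge1$. For each $i\in[r]$, let $J_i$ be a graph consisting of $m$ disjoint edges. We put
\[
K(\Delta,m)=(J_i,J_i^0)^{*\Delta}.
\]

\begin{lm}\label{lm_KDelta}
The complex $K=K(\Delta,m)$ has $2mr$ vertices, its largest faces have $r+2h$ elements, and
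\begin{equation}\label{eq_faces}
\sum_j\varphi_j(K)x^j=\sum_{S\in\Delta}(mx^2)^{|S|}(1+2mx)^{r-|S|}.
\end{equation}
Moreover, $OK$ has a PL embedding in $S^{2r+2h-1}$.
\end{lm}

\begin{proof}
A face of $K$ is given by a face $S$ of $\Delta$, an edge of $J_i$ for each $i\in S$, and at most one vertex of $J_i$ for each $i\notin S$. This proves the first three assertions.

Octahedralization commutes with joins and with unions of subcomplexes. Hence $OK=(H_i,H_i^0)^{*\Delta}$, where $H_i=OJ_i$ is a disjoint union of $m$ four-cycles. Divide the corners of a convex $4m$-gon into $m$ groups of four consecutive corners. The boundaries of the $m$ quadrilaterals spanned by these groups give an embedding of $H_i$ in the polygon, with all vertices on its boundary. The polygon is a cone over its boundary, so Lemma~\ref{lm_pages} applies with each $E_i$ a single point. It embeds $OK$ in $\Delta*S^{2r-1}=S^{2r+2h-1}$.
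\end{proof}

The first part of the next result is Theorem~E.

\begin{tm}\label{tm_oct}
The following hold.
\begin{enumerate}
\item[i)] For every $C>0$ there are a complex $K$ and an even integer $\kappa$ such that $OK$ has a PL embedding in $S^{\kappa-1}$ and $\varphi_{\kappa/2+1}(K)>C\varphi_{\kappa/2}(K)$.
\item[ii)] For every sufficiently large $h$ there is a complex $K_h$, with $1024h$ vertices and largest faces of size $10h$, such that $OK_h$ has a PL embedding in $S^{18h-1}$ and
\[
\varphi_j(K_h)>\varphi_{j-1}(K_h)\qquad\text{for }1\le j\le9.05\,h.
\]
\end{enumerate}
\end{tm}

\begin{proof}
In both parts we let $\Delta$ be the join of $h$ cycles of length $n$. Thus $r=hn$ and
\[
\sum_i\varphi_i(\Delta)x^i=(1+nx+nx^2)^h.
\]

For i), take $K=K(\Delta,m)$ and $\kappa=2r+2h$. By (\ref{eq_faces}), the number $\varphi_{r+i}(K)$ is a polynomial in $m$ of degree at most $r$, in which the coefficient of $m^r$ is $2^{r-i}\varphi_i(\Delta)$. Therefore
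\[
\lim_{m\to\infty}\frac{\varphi_{\kappa/2+1}(K)}{\varphi_{\kappa/2}(K)}=\frac{\varphi_{h+1}(\Delta)}{2\varphi_h(\Delta)}.
\]
The coefficient of $n^h$ in $(1+nx+nx^2)^h$ is $x^h(1+x)^h$, so the right-hand side tends to $h/2$ as $n\to\infty$. It suffices to choose first $h>2C$, then $n$ large, and then $m$ large.

For ii), take $n=8$ and $K_h=K(\Delta,64)$. Lemma~\ref{lm_KDelta} gives the number of vertices, the size of the largest faces, and the embedding. By (\ref{eq_faces}), we have $\sum_j\varphi_j(K_h)x^j=p(x)^h$, where
\[
p(x)=(1+128x)^6\,(1+256x+16896x^2+65536x^3+32768x^4).
\]
The linear factor and the quartic factor both have positive, log-concave coefficients, and this property is preserved by products. Hence the ratios $\varphi_j(K_h)/\varphi_{j-1}(K_h)$ are non-increasing in $j$.

The numbers $\varphi_j(K_h)/p(1)^h$ give the distribution of a sum of $h$ independent copies of a bounded random variable with mean
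\[
\frac{p'(1)}{p(1)}=\frac{768}{129}+\frac{361728}{115457}=9.086\ldots.
\]
By the law of large numbers, the mass of the interval $[9.07h,\,9.1h]$ tends to $1$. Suppose that $\varphi_j(K_h)\le\varphi_{j-1}(K_h)$ for some $j\le9.05h$. Then the sequence is non-increasing from $j$ onward. Comparing the numbers of integers in the two intervals, we see that for large $h$ the mass of $[9.05h,\,9.07h)$ is at least half the mass of $[9.07h,\,9.1h]$. The total mass then exceeds $1$ for large $h$, which is impossible.
\end{proof}

\section{Failure of the Lefschetz property}\label{sec_fail}

We can now prove the main result.

\begin{proof}[Proof of Theorem~F]
For i), let $K$ and the even integer $\kappa_0$ be given by Theorem~\ref{tm_oct}~i). Given $d$, let $\kappa\in\{\kappa_0,\kappa_0+1\}$ have the same parity as $d$. Then $OK$ embeds in $S^{\kappa-1}$, and $d$ is admissible if it is large enough. By Theorem~\ref{tm_top}, for every $M$ there is a vertex-induced triangulation that contains $P(K,\kappa,d,M)$. Put
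\[
k=\frac{d-\kappa}{2}+\frac{\kappa_0}{2}+1=\Big\lfloor\frac d2\Big\rfloor+1.
\]
By Theorem~\ref{tm_quotient}, we have $\dim Q^k>C\dim Q^{k-1}$ when $M$ is large. The required size of $M$ does not depend on the field or on the parameters. Lemma~\ref{lm_dual} now gives the subspace $U$, in degree $d-k=\lceil d/2\rceil-1$.

For ii), put $h=\lfloor(d-1)/3072\rfloor$ and let $K=K_h$ be given by Theorem~\ref{tm_oct}~ii). Let $\kappa\in\{18h,18h+1\}$ have the same parity as $d$. Since $t=1024h$ and $e=10h$, the integer $d$ is admissible. We again apply Theorem~\ref{tm_top}.

If $(\frac12-10^{-5})d\le j<\frac d2$, write $d-j=(d-\kappa)/2+i$. Since $d\le3072(h+1)$, for large $d$ we have
\[
1\le i\le\frac\kappa2+10^{-5}d\le9h+\frac12+0.031(h+1)\le9.05h.
\]
Hence $\varphi_i(K)>\varphi_{i-1}(K)$. By Theorem~\ref{tm_quotient}, we can choose $M$ so large that $\dim Q^{d-j}>\dim Q^{d-j-1}$ for all these $j$ at once. By Lemma~\ref{lm_dual}, each of the spaces $L^j$ has a shrunk subspace.
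\end{proof}

\begin{cor}\label{cor_matrix}
Let $\Gamma$ and $j$ be as in Theorem~F~ii). For every field, every special system of parameters and every $N\ge1$, no $N\times N$ matrix of linear forms gives an injection $(L^j)^N\to(L^{j+1})^N$. In particular, $L$ does not have the strong Lefschetz property.
\end{cor}

\begin{proof}
If $U\subseteq L^j$ is shrunk, then such a matrix maps $U^N$ into $(A^1\cdot U)^N$, which has smaller dimension.
\end{proof}

\begin{rmk}
The conclusion of Theorem~F is much stronger than the absence of a Lefschetz element. Consider the join of $t$ triangles, each subdivided at one interior point. Its local face module is $\kk[y_1,\ldots,y_t]/(y_1^2,\ldots,y_t^2)$, with degrees shifted by $t$. For $t\ge 2$ it has no strong Lefschetz element in characteristic two, since every linear form acts with square zero. This is the kind of failure studied in \cite{LS}.

However, this module has no shrunk subspace below the middle degree in any characteristic. Indeed, passing to initial monomials reduces the assertion to subspaces spanned by monomials. For these it follows by double counting the inclusions between two consecutive levels of the Boolean lattice.
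\end{rmk}

\begin{rmk}
The triangulations in Theorem~F are PL balls, and they are geometric on every proper face of the simplex. By Corollary~\ref{cor_katona}~i), none of them is geometric. Thus the obstruction lies entirely in the way the interior is attached to a straight boundary. We do not know whether a geometric triangulation can have a shrunk subspace below the middle degree. If none can, then the relative Hard Lefschetz inequalities hold for every proper birational toric map from a simplicial toric variety to an affine space.
\end{rmk}

\end{document}
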